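\documentclass[prl,twocolumn,aps,floatfix,amsmath,amssymb,amsfonts]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dmu}{\delta\mu}

\begin{document}

\title{Cloaked single-atom transistor as a lifetime-limited magnetic field sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collision of an atom with an impurity near a Feshbach resonance can measure a magnetic field, but the energy spread of the atom limits the precision. We remove this limit with a static potential, given in closed form, which makes the impurity reflectionless at all energies for one value of the field. For an atom circulating in a ring, in an arbitrary mixture of energies, the uncertainty then falls as the inverse number of collisions, and reading out the direction of motion asymptotically saturates the quantum precision bound. If the resonant molecular state has magnetic moment $\dmu$ and decay rate $\gamma$, the sensor can approach the optimal single-pair uncertainty $\hbar\gamma/(2\dmu)$, which is $3\times10^{-8}$~G for a typical moment and a lifetime of one second.
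\end{abstract}

\maketitle

{\it Introduction}.
Individually controlled quantum systems make attractive sensors, because they combine long coherence times with a very small size~\cite{Degen}. In ultracold gases the interactions offer a way to read out a magnetic field. Near a Feshbach resonance a colliding pair couples to a molecular state, and the energy of this state moves with the field at a rate set by the differential magnetic moment $\dmu$~\cite{Chin}.

Jachymski {\it et al.}~\cite{Jachymski} turned this mechanism into a sensor. An atom in a quasi-one-dimensional (1D) waveguide hits a pinned impurity, and one records whether it is transmitted. They found a precision of the order of $10^{-5}$~G per pair and showed that counting saturates the quantum Cram\'er-Rao lower bound (QCRLB) for an atom of definite energy. The best figure we know for this type of sensor is $10^{-7}$~G, predicted by Wasak {\it et al.}~\cite{Wasak} at a narrow $p$-wave resonance, again at a definite energy. However, a resonance responds to the collision energy in nearly the same way as to the field. Reference~\cite{Jachymski} estimated that a spread of only 1~nK already costs $10^{-5}$~G.

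Several related ideas are known. Repeated passes amplify a phase shift~\cite{Giovannetti,Higgins}, and the coupling of counterpropagating modes reveals single scatterers in optical resonators~\cite{Zhu}. Ring traps have been proposed for Feshbach magnetometry with a condensate~\cite{Pelegri} and for rotation sensing with incoherent atoms~\cite{Japha}. Coherent atom-molecule oscillations resolve the molecular energy when the atoms share one motional state~\cite{Donley,Syassen}. Loss sets a general limit on frequency estimation~\cite{Demkowicz,Gorecki}, and limits for resonant scattering of monochromatic light have been worked out recently~\cite{Wiersig,Deuyekbe}.

In this Letter, we show that a collisional sensor can reach the loss limit without selecting or measuring the energy of the atom. We first prove that the thermal estimate of Ref.~\cite{Jachymski} is a bound that a narrower resonance cannot evade. We then overcome it with a potential, which we call a cloak, that cancels the reflection from the impurity at all energies at once. Since the cloak does not respond to the field, it separates a change of the field from a change of the collision energy.

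{\it Sensor construction}.
We keep the atom, the pinned impurity and the waveguide of Ref.~\cite{Jachymski}, and make two changes. The guide is closed into a ring of circumference $L$~\cite{Amico}, and an optical well $V(z)$ acting on the moving atom is centered on the impurity at $z=0$. The atom is launched in one direction, with a speed that may vary from shot to shot. At a reference field $B_0$ it passes the impurity on every turn. At any other field each collision produces a small reflected amplitude, and these amplitudes add in phase. After a time $t$ the well is ramped off and the direction of motion is detected, e.g., in time of flight.

{\it Scattering on a cloaked impurity}.
We set $\hbar=2m=1$, so that the longitudinal energy is $E=p^2$, and take $\dmu>0$. In a guide of transverse oscillator length $d$, the $s$-wave interaction imposes the condition $\psi'(0^+)-\psi'(0^-)=2g\psi(0)$, where~\cite{Olshanii,Bergeman}
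\beq
\label{g}
g=-p\tan\delta_{1D}=\frac{2}{d}\left(\frac{d}{a}-C(E)\right)^{-1}.
\eeq
Here $C(E)=-\zeta_H(\frac12,1-\frac{Ed^2}{4})$, with $\zeta_H$ the Hurwitz zeta function. For a resonance of width $\Delta$ and background scattering length $a_{\rm bg}$~\cite{Chin},
\beq
\label{a}
a(E,B)=a_{\rm bg}\left(1+\frac{\dmu\,\Delta}{E-\dmu(B-B_{\rm res})}\right).
\eeq
For $pd\ll1$ one has $C\approx1.46$, and the two formulas combine into
\beq
\label{model}
g=g_{\rm bg}+\frac{A}{E-\epsilon},\qquad
A=\frac{2a_{\rm bg}\dmu\,\Delta}{(d-Ca_{\rm bg})^2}>0,
\eeq
with $g_{\rm bg}=2a_{\rm bg}/[d(d-Ca_{\rm bg})]$ and $\partial\epsilon/\partial B=\dmu$. This is a two-channel model with a molecular state $\ket M$ of energy $\epsilon$, whose amplitude $\phi$ obeys $(E-\epsilon)\phi=\sqrt{2A}\,\psi(0)$. We analyze the sensor within this model and estimate the corrections to it at the end.

Let us choose $B_0$ so that the molecule lies below threshold, and write
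\beq
\epsilon=-q^2+x,\qquad x=\dmu(B-B_0),
\eeq
where $q>0$ is a free design parameter. The cloak is
\beq
\label{cloak}
V(z)=-2g_{\rm bg}\delta(z)-\frac{2\kappa^2}{\cosh^2(\kappa|z|+\theta)},
\eeq
with $\kappa^2=q^2+A/q$ and $\tanh\theta=q/\kappa$. Its first term cancels the background scattering. The second is the familiar reflectionless well~\cite{Kay} with its central part cut out. The molecular state replaces the missing part exactly: {\it at $x=0$ the cloaked impurity does not reflect at any energy}.

To prove this, put $w=\kappa\tanh(\kappa|z|+\theta)$, $s={\rm sgn}\,z$, and
\beq
\label{psi}
\psi_p(z)=e^{ipz}\,\frac{p+isw}{p+isq},\qquad
\phi_p=\frac{\sqrt{2A}}{p^2+q^2}.
\eeq
For $z>0$ we have $V=-2w'$ and $w''=-2ww'$, so that $-\psi_p''+V\psi_p=p^2\psi_p$ by differentiation. The same holds for $z<0$, because $\psi_p(-z)=\psi_p(z)^*$. At the origin $w=q$ and $w'(0^+)=\kappa^2-q^2$. Hence $\psi_p(0)=1$, and the derivative jumps by
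\beq
2\,{\rm Re}\,\psi_p'(0^+)=\frac{2q(\kappa^2-q^2)}{p^2+q^2}=\frac{2A}{E-\epsilon},
\eeq
as required. The solution contains no wave $e^{-ipz}$ on either side, which completes the proof.

The tools used here are classical. On a half line the well is a Bargmann potential~\cite{Bargmann}, Darboux transformations are known to generate energy-dependent boundary conditions~\cite{Guliyev}, and they have been used to design reflectionless bends of atomic guides~\cite{delCampo}. We are not aware of their earlier use for canceling the reflection from a Feshbach resonance.

On the ring we drop terms of order $e^{-\kappa L}$. The states~\eqref{psi} and their complex conjugates then form degenerate doublets $\ket{j,\pm}$ of energy $E_j=p_j^2$, where
\beq
\label{levels}
p_jL+2\arctan\frac{\kappa}{p_j}-2\arctan\frac{q}{p_j}=2\pi j,\quad j\geq1 .
\eeq
In terms of even and odd standing waves, $\ket{j,\pm}=(\ket{e_j}\pm i\ket{o_j})/\sqrt2$. The odd wave does not feel the impurity. The even one has the molecular fraction~\cite{SupMat}
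\beq
\label{Z}
Z_j=|\av{M|e_j}|^2=\frac{4A}{(p_j^2+q^2)(p_j^2+\kappa^2)L_j},
\eeq
with $L_j=L+2q/(p_j^2+q^2)-2\kappa/(p_j^2+\kappa^2)$. We denote by $G_j$ the distance from $E_j$ to the nearest other even level.

{\it Sensor performance}.
We quote the precision per pair as $\Delta B=F^{-1/2}$, where $F=\sum_k(\partial_BP_k)^2/P_k$ is the Fisher information of the outcome probabilities $P_k$. With $N\gg1$ pairs, maximum likelihood estimation reaches $\Delta B/\sqrt N$. The QCRLB states that $F$ cannot exceed the quantum Fisher information $F_Q$~\cite{Braunstein}.

Consider first one collision with a bare impurity. Let the energy have a smooth density $f(E)$ that vanishes at the ends of its support. For the full model~\eqref{g}--\eqref{a}, transmission counting obeys~\cite{SupMat}
\beq
\label{thermal}
F\leq\dmu^2\int dE\left(\frac{f'^2}{f}+\lambda^2f\right),
\eeq
where $\lambda=1/(2E)+pd\,|C'(E)|$. No resonance parameter other than $\dmu$ appears. For a nearly Gaussian distribution whose width $\sigma$ is small compared with the mean energy, the first term dominates and $\Delta B\gtrsim\sigma/\dmu$. The bound also holds, with $\lambda=1/(2E)$, for an isolated Breit-Wigner resonance with the $p$-wave threshold law. For $\dmu=h\times2.8$~MHz/G, a precision of $10^{-7}$~G thus needs $\sigma\lesssim13$~pK.

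Now take the cloaked ring and an arbitrary mixture $\sum_j\rho_j\ket{j,+}\bra{j,+}$ of finitely many levels. Angular brackets will denote averages with the weights $\rho_j$. For $|x|\ll G_j$ the field shifts $\ket{e_j}$ by $Z_jx$ and leaves $\ket{o_j}$ unchanged. The atom is therefore found moving backwards with probability
\beq
P_-=\av{\sin^2(Zxt/2)}.
\eeq
The energy affects the slope of the phase but not the position of its zero, so all levels share one dark fringe at $B_0$. For $x\to0$ we obtain, at any time and with all transitions between levels included~\cite{SupMat},
\beq
\label{main}
t^2\av{Z^2}\leq\frac{F}{\dmu^2}\leq\frac{F_Q}{\dmu^2}\leq t^2\av{Z^2}+8\av{Z/G^2}.
\eeq
A small known offset from $B_0$ fixes the sign of $x$.

In time $t$ the atom collides $n_j=2p_jt/L_j$ times. Equation~\eqref{main} shows that $\Delta B$ falls as the inverse number of collisions, whatever the energy distribution. The last term does not grow with time, so detecting the direction asymptotically saturates the QCRLB for the mixed state. An additional measurement of the energy would bring no gain at leading order.

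{\it Effect of molecular decay}.
The improvement ends when the molecule decays. A decay rate $\gamma$ replaces $x$ by $\xi=x-i\gamma/2$. Whenever the field acts only through the molecular energy, a single pair is subject to
\beq
\label{limit}
\Delta B\geq\frac{\hbar\gamma}{2\dmu},
\eeq
where we have restored $\hbar$. This holds for any trap, initial state, time-dependent control and ancilla, even if the time of decay is recorded. It is an instance of the known loss bound~\cite{Demkowicz,Gorecki}, and we include a short proof in~\cite{SupMat}. For monochromatic light it can be attained in nonreciprocal networks~\cite{Deuyekbe}. We now show that it can be approached when the energy spread of the probe is much larger than $\gamma$.

Let us begin with the direction measurement. Up to corrections of order $|\xi|/G_j$, the even amplitude is multiplied by $e^{-iZ_j\xi t}$~\cite{SupMat}, which gives
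\beq
P_\pm=\tfrac14\av{1+e^{-Z\gamma t}\pm2e^{-Z\gamma t/2}\cos Zxt}.
\eeq
Using $1/P_++1/P_-\geq4/(P_++P_-)$, we find
\beq
\label{lossy}
F\geq2\dmu^2\,\frac{\av{Zt\,e^{-Z\gamma t/2}\sin Zxt}^2}{1+\av{e^{-Z\gamma t}}}.
\eeq
Suppose that the occupied $Z_j$ differ by at most a factor of two, so that $r_j=Z_j/\bar Z\in[\frac23,\frac43]$ for some $\bar Z$. This can always be arranged. If $q\geq2\max p_j$ and $qL\geq8$, then $L\leq L_j\leq\frac54L$, and Eq.~\eqref{Z} varies by at most $(\frac54)^3<2$.

Choose $t=2/(\bar Z\gamma)$ and $x=\pi\gamma/4$. The quantity averaged in the numerator becomes $2re^{-r}\sin(\pi r/2)/\gamma$. It is log-concave in $r$, so its minimum lies at an end of the interval, and it exceeds $0.592/\gamma$. The denominator is at most $1+e^{-4/3}$. Therefore
\beq
\label{counting}
\Delta B\leq1.35\,\frac{\hbar\gamma}{\dmu}
\eeq
for all weights $\rho_j$. When the $Z_j$ are equal, the coefficient is $1.02$.

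The remaining factor is removed by a different readout. A weak odd potential $U(z)$ couples the two standing waves with strengths $\Omega_j=\bra{e_j}U\ket{o_j}$, and its shape can be chosen to give any prescribed values on the occupied levels~\cite{SupMat}. A short pulse with equal $\Omega_j$ first turns every $\ket{j,+}$ into $\ket{o_j}$. We then apply $\Omega_j=\Omega\sqrt{Z_j}$ with $\Omega\ll\sqrt{Z_j}\gamma$. The odd level acquires the complex shift $-\Omega_j^2/(Z_j\xi)=-\Omega^2/\xi$, so it decays at the rate
\beq
\label{rate}
\Gamma=\frac{\Omega^2\gamma}{x^2+\gamma^2/4},
\eeq
which is the same for all $j$. One records when the pair is lost, e.g., by checking periodically for the impurity. An exponential waiting time carries the information $F=(\partial_B\ln\Gamma)^2$, and at $x=\gamma/2$ this is $4\dmu^2/\gamma^2$. Thus, for weak coupling and $\gamma/G_j\to0$,
\beq
\label{optimal}
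\Delta B\to\frac{\hbar\gamma}{2\dmu}
\eeq
for every mixture. By Eq.~\eqref{limit}, no protocol with one pair and the same molecular state can do better, even if it starts from a pure state.

{\it Choice of resonance parameters}.
For illustration we take the values suggested in Ref.~\cite{Jachymski}, namely $\Delta=0.01$~G, $a_{\rm bg}=0.1\bar a$ and $d=20\bar a$ with $\bar a=100a_0$. We add $\dmu=h\times2.8$~MHz/G and the mass of sodium, without having a specific resonance in mind. This gives $A\approx12~\mu{\rm m}^{-3}$. For $q=1.5~\mu{\rm m}^{-1}$ the well is $h\times3.5$~kHz deep, with a full width at half maximum of $0.34~\mu$m. In a ring with $L=30~\mu$m the levels $j=3,\dots,7$ span energies from 4 to 22~nK. Their molecular fractions lie between $0.030$ and $0.056$, and $G_j\geq h\times46$~Hz.

For a single collision with a $\sin^2$-shaped distribution filling this energy interval, Eq.~\eqref{thermal} gives $\Delta B\geq2\times10^{-5}$~G. On the ring, if decay is neglected as in Refs.~\cite{Jachymski,Wasak}, any mixture of the five levels gives $\Delta B\leq2\times10^{-6}~{\rm G}\times(1~{\rm s}/t)$. With decay included we obtain:
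\begin{center}
\begin{tabular}{cccc}
\hline\hline
$1/\gamma$ & $t=2/(\bar Z\gamma)$ & Eq.~\eqref{counting} & Eq.~\eqref{optimal}\\
\hline
0.1 s & 4.7 s & $7.7\times10^{-7}$ G & $2.8\times10^{-7}$ G\\
1 s & 47 s & $7.7\times10^{-8}$ G & $2.8\times10^{-8}$ G\\
\hline\hline
\end{tabular}
\end{center}
The expansion parameter $|\xi|/G_j$ is at most about $0.03$ in the first row and $0.003$ in the second. The last column requires times much longer than the listed $t$. Lifetimes of up to 0.7~s have been observed for isolated Feshbach molecules of rubidium~\cite{Thalhammer}. The second row surpasses the monochromatic figure of Ref.~\cite{Wasak}, with an energy spread several hundred times larger than that figure allows.

{\it Discussion}.
The main source of error is an imperfect cloak. A small deviation from Eq.~\eqref{model} can be written as $\epsilon\to\epsilon+u(E)$, which detunes level $j$ by $u(E_j)$. The constant and linear parts of $u$ only renormalize $B_0$, $A$ and $\dmu$. The remainder should be small compared with $\gamma$. If the contact term in Eq.~\eqref{cloak} is left out, the remainder is about $(E-\bar E)^2/(\dmu\,\Delta)$, where $\bar E$ is the center of the band~\cite{SupMat}. In our example this corresponds to at most $5\times10^{-7}$~G, so the term is needed for the best performance. We estimate that the energy dependence of $C$ contributes less than $10^{-8}$~G.

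Other sources of reflection, such as roughness of the ring, odd-wave scattering, and errors or drifts in the shape of the well, must keep the stray amplitude per turn below roughly the inverse number of turns. The two rows of the table involve about 400 and 4000 turns, and the atom must stay trapped throughout. These conditions are demanding. For comparison, 200 round trips have been achieved in a linear guided interferometer~\cite{Kim}. As in Ref.~\cite{Jachymski}, we have neglected the motion of the impurity.

The gain we have established is in the precision per pair. The gain per unit time is smaller, because the interrogation is long. The direction readout in the table corresponds to about 170 and $50~{\rm pT\,Hz}^{-1/2}$. Single collisions repeated every 30~ms with the $\sin^2$ distribution above give at best $350~{\rm pT\,Hz}^{-1/2}$. We also claim no advantage over Ramsey spectroscopy of an atomic spin with a comparable moment and coherence time. Our result brings a collisional sensor to that level, while the field is still sampled at the position of the impurity.

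{\it Conclusions}.
We have proved that the energy spread limits transmission counting after a single collision, however narrow the resonance. An exactly solvable cloak removes this limit and lets the signal from many collisions add coherently for any mixture of circulating states. The precision is then set by the molecular lifetime, and the optimal value for a single pair can be approached. The same construction could serve for spectroscopy of Feshbach states without thermal broadening. It would be interesting to extend it to overlapping resonances and to mobile impurities.

\section*{Supplemental Material}

{\it Bound for a single collision}.
Let $R=\sin^2\delta$ be the reflection probability and $D=\partial_E+\dmu^{-1}\partial_B$. Equation~\eqref{a} gives $Da=0$. Applying $D$ to $\cot\delta=-\frac{pd}{2}(d/a-C)$ yields
\beq
D\delta=-\frac{\sin2\delta}{4E}-\frac{pd}{2}\,C'\sin^2\delta .
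\eeq
Hence $|D\delta|\leq\lambda/2$ and $|DR|\leq\lambda\sqrt{R(1-R)}$. For a Breit-Wigner resonance with $\cot\delta\propto(\epsilon-E)/p$ one finds $D\delta=\sin2\delta/(4E)$, so the same holds with $\lambda=1/(2E)$. A background phase $\delta_{\rm bg}$ adds $2|D\delta_{\rm bg}|$ to $\lambda$.

Denote averages over $f$ by a bar, and put $I=\int f'^2/f\,dE$. Integration by parts gives
\beq
\dmu^{-1}\partial_B\bar R=\int f'\,(R-\bar R)\,dE+\overline{DR}.
\eeq
By the Cauchy-Schwarz inequality, the two terms are bounded in modulus by $(I\,{\rm Var}R)^{1/2}$ and $[\overline{\lambda^2}\;\overline{R(1-R)}]^{1/2}$. Since ${\rm Var}R+\overline{R(1-R)}=\bar R(1-\bar R)$, a second application gives
\beq
(\partial_B\bar R)^2\leq\dmu^2\,(I+\overline{\lambda^2})\,\bar R(1-\bar R).
\eeq
With $F=(\partial_B\bar R)^2/[\bar R(1-\bar R)]$, this is Eq.~\eqref{thermal}. The bound concerns counting without energy resolution.

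{\it Eigenstates on the ring}.
At $|z|=L/2$ we have $w=\kappa$ up to $O(e^{-\kappa L})$, and periodicity of $\psi_p$ gives Eq.~\eqref{levels}. For $z>0$, $|\psi_p|^2=(p^2+\kappa^2-w')/(p^2+q^2)$. Using $A=q(\kappa^2-q^2)$ we obtain, at $p=p_j$,
\begin{align}
\int|\psi_p|^2dz+\phi_p^2
&=\frac{L(p^2+\kappa^2)-2(\kappa-q)}{p^2+q^2}+\phi_p^2\nonumber\\
&=\frac{p^2+\kappa^2}{p^2+q^2}\,L_j .
\label{norm}
\end{align}
For two wavenumbers $p$ and $k$, the Wronskian identity reads
\beq
(k^2-p^2)\Big(\int\psi_p\psi_k\,dz+\phi_p\phi_k\Big)
=i(p-k)\big[\psi_p\psi_k\big]_{-L/2}^{L/2}.
\eeq
Dividing by $k-p$ and letting $k\to p=p_j$ gives $\int\psi_p^2\,dz+\phi_p^2=0$. The real part of the solution, which is even, and the imaginary part, which is odd, therefore have equal norms. The molecular amplitude belongs to the real part. Thus $Z_j$ equals $2\phi_p^2$ divided by the norm~\eqref{norm}, which is Eq.~\eqref{Z}.

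For $q\to\infty$ the depth $2A/q$ of the well vanishes and $\ket{j,\pm}$ become the plane waves $e^{\pm2\pi ijz/L}$. Preparation and readout consist of a slow ramp of $q$, with a bias field maintaining $\epsilon=-q^2+x$. Different doublets never cross, since the derivative of the left side of Eq.~\eqref{levels} is $L_j>0$. At $x=0$ the states $\ket{e_j}$ and $\ket{o_j}$ stay real and degenerate, so they acquire no relative phase. At small $x$ the ramps only replace $Z_jt$ by $\int Z_j\,dt$.

{\it Fisher information without decay}.
Write $H=H_0+x\Pi$ with $\Pi=\ket M\bra M$. In the interaction picture the evolution operator is $1-ixK+O(x^2)$, where $K=\int_0^te^{iH_0t'}\Pi e^{-iH_0t'}dt'$. We have $K\ket{o_j}=0$ and $K\ket{e_j}=Z_jt\ket{e_j}+\ket{y_j}$, with $\ket{y_j}$ in the span of the other even levels. Each oscillating integral is at most $2/G_j$ in modulus, and the molecular fractions sum to one. Hence $\|y_j\|^2\leq4Z_j/G_j^2$.

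The amplitude for $\ket{j,+}\to\ket{j,-}$ is $-ixZ_jt/2$ to first order. Thus $P_-=cx^2+O(x^3)$ with $c\geq t^2\av{Z^2}/4$. This outcome alone contributes $4c\,\dmu^2$ to $F$ as $x\to0$, which proves the lower bound in Eq.~\eqref{main}. For the pure state $\ket{j,+}$,
\beq
F_Q/\dmu^2\to4\,{\rm Var}K=Z_j^2t^2+2\|y_j\|^2 .
\eeq
Convexity of $F_Q$ gives the upper bound.

{\it Evolution with decay}.
Now $H=H_0+\xi\Pi$ with $|\xi|<G_j$. Let $Q$ be the inverse of $H_0-E_j$ on the even states orthogonal to $\ket{e_j}$, so that $\|Q\|=1/G_j$. Choose $\av{M|e_j}=\sqrt{Z_j}$ and define
\beq
\xi'=\frac{\xi}{1+\xi\bra MQ\ket M},\quad
\ket v=\ket{e_j}-\xi'\sqrt{Z_j}\,Q\ket M .
\eeq
Substitution gives $(H-E_j)\ket v=Z_j\xi'\ket{e_j}$, that is,
\beq
(H-E_j-Z_j\xi')\ket v=Z_j\xi'(\ket{e_j}-\ket v).
\eeq
We have $\|e_j-v\|\leq\sqrt{Z_j}|\xi'|/G_j$ and ${\rm Im}\,\xi'\leq0$, and $e^{-iHt}$ is a contraction. Duhamel's formula then yields
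\begin{multline}
\big\|\big(e^{-i(H-E_j)t}-e^{-iZ_j\xi't}\big)\ket{e_j}\big\|\\
\leq\frac{\sqrt{Z_j}\,|\xi'|}{G_j}\,\big(2+Z_j|\xi'|t\big).
\end{multline}
Since $\xi'=\xi[1+O(|\xi|/G_j)]$, the error of the expression used in the main text is $O(|\xi|/G_j)$ when $Z_j|\xi|t$ is of order one. The amplitudes are analytic in $\xi$. Cauchy's estimate on a disk of radius $\gamma/2$ therefore gives the same order of error for their derivatives with respect to $x/\gamma$.

{\it Lifetime bound}.
By convexity it suffices to consider a pure initial state. We include all ancillas and measurement records in the system. The unnormalized state before the decay obeys $i\partial_t\Psi=[H_c(t)+\xi\Pi]\Psi$, with an arbitrary Hermitian $H_c$ independent of $x$. Put $\chi=\partial_x\Psi$, $\nu=\|\Pi\Psi\|^2$ and $b={\rm Im}\bra\chi\Pi\ket\Psi$. Then $\chi(0)=0$ and
\beq
\partial_t\|\chi\|^2=-\gamma\|\Pi\chi\|^2+2b .
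\eeq
With the time of decay recorded, the final state is a direct sum of the branch $\Psi(t)$ and the branches $\sqrt{\gamma\,dt'}\,\Pi\Psi(t')$. An unnormalized branch $\Phi$ contributes $4\|\partial_x\Phi\|^2-4({\rm Im}\av{\partial_x\Phi|\Phi})^2/\|\Phi\|^2$ to $F_Q/\dmu^2$. Consequently
\begin{align}
\frac{F_Q}{4\dmu^2}
&\leq\|\chi(t)\|^2+\gamma\int_0^t\Big(\|\Pi\chi\|^2-\frac{b^2}{\nu}\Big)dt'\nonumber\\
&=\int_0^t\Big(2b-\frac{\gamma b^2}{\nu}\Big)dt'
\leq\frac1\gamma\int_0^t\nu\,dt'\leq\frac1{\gamma^2},
\end{align}
because $\gamma\int\nu\,dt'$ is the probability of decay. This is Eq.~\eqref{limit}.

{\it Attaining the bound}.
The products $e_j(z)o_j(z)$ are odd in $z$. For $z>0$ they extend to analytic functions on the half line, which behave at large $z$ as sinusoids with the distinct wavenumbers $2p_j$. They are therefore linearly independent, and their Gram matrix on the ring is invertible. A suitable linear combination $U$ of them gives any prescribed real values of $\Omega_j=\int Ue_jo_j\,dz$ on the occupied levels.

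Setting $\Omega_j=-\Omega_0$ for a time $\pi/(4\Omega_0)$ maps $\ket{j,+}$ to $i\ket{o_j}$. The errors vanish for $\gamma\ll\Omega_0\ll G_j$. In the second stage $E_j$ is a simple eigenvalue of $H$, since the even levels have moved off the real axis. Its shift to second order in $U$ is $-\bra{o_j}U(H-E_j)^{-1}U\ket{o_j}$, with the inverse taken on the even states. There
\beq
(H-E_j)^{-1}=\frac{\ket v\bra{v^*}}{Z_j\xi'}+Q-\xi'Q\Pi Q ,
\eeq
where $v^*$ is the complex conjugate of $v$. For a fixed shape of $U$, the shift is thus $-(\Omega^2/\xi)[1+O(\gamma/G_j)]$.

Let $\Omega\to0$ and then $\gamma/G_j\to0$. The probability of decay in each of finitely many time bins, with lengths proportional to $\gamma/\Omega^2$, tends to that of the exponential law with rate~\eqref{rate}. These probabilities are analytic and uniformly bounded for $|{\rm Im}\,x|<\gamma/2$, so their derivatives converge too. Refining the bins brings $F$ arbitrarily close to $4\dmu^2/\gamma^2$, which proves Eq.~\eqref{optimal}.

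{\it Estimates of corrections to the model}.
If $g_{\rm bg}$ is not canceled, Eq.~\eqref{model} gives
\beq
\frac Ag=E-\epsilon-\frac{g_{\rm bg}}{A}(E-\epsilon)^2+\dots,
\eeq
with $A/g_{\rm bg}\approx\dmu\,\Delta$. Removing the constant and linear parts about $\bar E$ leaves $u\approx(E-\bar E)^2/(\dmu\,\Delta)$. In the example $|E-\bar E|\leq h\times190$~Hz and $\dmu\,\Delta=h\times28$~kHz.

The energy dependence of $C$ is $\delta C\approx-\zeta(3/2)Ed^2/8$. It changes $1/g$ by $-d\,\delta C/2$, which is equivalent to
\beq
u\approx-0.16\,Ad^3\,E\left(1+\frac{E-\epsilon}{\dmu\,\Delta}\right)^2 .
\eeq
In the example $0.16Ad^3\approx2\times10^{-3}$, so the curvature of this term is below one percent of the previous one. The next order in $\delta C$ is smaller still. Finally, the cloak acts on the virtually excited transverse modes. This shifts $C$ by a nearly constant amount of order $Ad^2/q$, which is absorbed in the parameters of Eq.~\eqref{model}.

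\end{document}
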